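\documentclass[10pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\cur{\mathbf{j}}
\def\nor{\mathbf{n}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Op}{Op}

\title{Non-differentiable walls and perfect high-frequency absorption\\ in linear acoustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

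\begin{document}
\maketitle

\begin{abstract}
\noindent We study the reflection of time-harmonic waves in a duct by a lossy medium bounded by the graph of a continuous function $f$. In the plane we prove that the reflected fraction of a diffuse incident field tends to zero at high frequencies, for every piece of the wall, if and only if the upper right Dini derivative of $f$ equals $+\infty$ almost everywhere. The criterion does not depend on the material. No wall of finite length absorbs perfectly in this sense. In $\R^3$ we show that fractional Brownian surfaces absorb perfectly, in probability, while Lipschitz graphs never do. As a consequence, the planar problem of maximal absorption in the high-frequency limit has explicit solutions among uniform domains, given by a Weierstrass function of arbitrarily small amplitude, and has no rectifiable solution.
\end{abstract}

\section{Introduction}

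A basic shape optimization problem in acoustics asks which shape a wall made of a given porous material should have in order to dissipate as much energy as possible. For a fixed frequency, and with the material modelled by a complex Robin condition, the existence of optimal shapes follows from compactness. This was shown for Lipschitz boundaries, in a relaxed sense, in \cite{MNOR}, and by Hinz, Rozanova-Pierrat and Teplyaev \cite{HRT} for classes of uniform domains with possibly fractal boundaries. The optimal distribution of the material for a bounded range of frequencies is treated in \cite{MMR}. These theorems admit rough shapes as competitors, but they do not say whether rough shapes are better than smooth ones.

The expectation that they are better comes from numerical work. Irregular interfaces between air and a lossy medium were seen to increase damping in \cite{FAFS,FSFA}. The almost optimal walls computed in \cite{MNOR2} need more geometric scales as the frequency range grows, and the introduction of \cite{HRT} anticipates fractal shapes when this range is unbounded. To confirm this, one has to find a single wall that is optimal for all large frequencies at once, and to show that no regular wall is. Geometrical optics does not apply directly to such a wall, because it is rough at the scale of every wavelength.

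Here we solve this problem for planar walls that are graphs, and we obtain corresponding results in $\R^3$. We model the material itself rather than a Robin condition. The duct $(0,1)^{n-1}\times\R$ has rigid sides, the material fills the set $P=\{(y,z):z<f(y)\}$, and
\begin{equation}\label{E:phys}
\Delta u+k^2(1+q\one_P)u=0,\qquad \im q>0.
\end{equation}
Every propagating mode is sent towards the wall with the same power, and $\rho(f,k,q)$ denotes the fraction of the total power that comes back. Thus $1-\rho$ is the random incidence absorption coefficient of the wall.

Our main result is Theorem~\ref{T:black}. It asserts that for $n=2$ and every continuous $f$ with
\begin{equation}\label{E:Dini}
D^+f(y):=\limsup_{t\downarrow0}\frac{f(y+t)-f(y)}{t}=+\infty\quad\text{for a.e. }y\in(0,1)
\end{equation}
we have $\rho(f,k,q)\to0$ as $k\to\infty$, whatever the value of $q$. No frequencies are excluded, and neither self-similarity nor a modulus of continuity is assumed. In the other direction, $\rho$ stays away from zero at high frequencies if the wall has finite length or, for $n=3$, is Lipschitz, Theorem~\ref{T:rect}. Condition \eqref{E:Dini} is also necessary if every piece of the wall is to absorb perfectly, Theorem~\ref{T:iff}. For $n=3$ we prove perfect absorption for corrugated walls satisfying \eqref{E:Dini} and for fractional Brownian surfaces, Theorem~\ref{T:3d}. Finally, adding any nonzero multiple of $\sum_j2^{-j}\cos(2^j\pi y)$ to a Lipschitz profile gives a shape admissible domain in the sense of \cite{HRT} which is optimal in the high-frequency limit for all materials simultaneously, Theorem~\ref{T:opt}.

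The proof compares two measures on the cross-section of the duct. A wave can be turned upwards only by the vertical derivative of $\one_P$, and this derivative projects to Lebesgue measure. Hence the production of reflected energy is bounded by an absolutely continuous measure. Under \eqref{E:Dini}, on the other hand, an oblique ray can start only above a Lebesgue null set. We show that such parts of the wall cannot emit energy without also absorbing some, so that the reflected flux is controlled by a singular measure. It must therefore vanish.

Vertical multipliers are a classical tool for scattering by graphs, see \cite{CWM}, and Lemma~\ref{L:flux} is a frequency-localized relative of them. For smooth lossless interfaces the reflection law for semiclassical measures is due to Miller \cite{Miller}, and the recurrence argument in Section~\ref{S:rect} is standard for billiards \cite{Plakhov}. Diffraction by fractal screens was studied in a phase screen approximation in \cite{Berry}, and random interfaces in a paraxial scaling in \cite{GS}. Perfect absorption at one frequency in a duct with a single propagating mode is discussed in \cite{CHNT}, and numerical methods for penetrable fractal scatterers in \cite{BHG}. We know of no earlier proof that a fixed wall of a fixed lossy material reflects asymptotically nothing.

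In Section~\ref{S:est} we define $\rho$ and prove estimates that are uniform in $f$ and $k$. Section~\ref{S:rays} introduces energy currents and their high-frequency limits. Perfect absorption in the plane is proved in Section~\ref{S:black}, and its converse in Section~\ref{S:rect}. Section~\ref{S:3d} deals with rough walls in $\R^3$, and Section~\ref{S:opt} with shape optimization.

Throughout, $n\in\{2,3\}$, $x=(y,z)\in\R^{n-1}\times\R$, and $\xi=(\eta,\zeta)$ is the dual variable. We write $\chi(D)$ and $g(D_z)$ for Fourier multipliers, $\jb t=(1+t^2)^{1/2}$, and $\cH^{n-1}$ for the Hausdorff measure. We assume $k\ge1$ and let $q$ range in a compact set $Q\subset\{\im q>0\}$. Constants may depend on $Q$. A quantity is \emph{negligible} if it is $O(k^{-l})$ for every $l$.

\section{The reflection matrix and uniform estimates}\label{S:est}

We formulate the scattering problem and then show that most incident waves obey estimates which do not depend on the wall.

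\subsection{The scattering problem}

Let $Y=(0,1)^{n-1}$ and $f\in C(\overline Y)$. We extend $f$ to $\R^{n-1}$ by repeated even reflection and write
\[
\Omega=\{z>f(y)\},\qquad \Gamma=\{z=f(y)\},\qquad P=\{z<f(y)\}
\]
for the air, the wall and the material. Waves are extended in the same way, which encodes the Neumann condition on the sides of the duct. We always express waves in units of $1/k$. The profile then becomes $f_k(y)=kf(y/k)$, and \eqref{E:phys} becomes
\begin{equation}\label{E:helm}
(\Delta+1)u=-s,\qquad s=q\one_{kP}\,u .
\end{equation}
Norms are taken over $y\in kY$ unless stated otherwise. A \emph{unit slab} is a set $kY\times(t,t+1)$.

Let $e_m$, $m\in\mathbb N_0^{n-1}$, be the orthonormal basis of $L^2(kY)$ formed by normalized products of the functions $\cos(\pi m_iy_i/k)$. Put $\zeta_m=(1-\pi^2|m|^2/k^2)^{1/2}\in[0,1]\cup i(0,\infty)$. The set $\cM=\{m:\zeta_m\in(0,1]\}$ of propagating modes has $N\asymp k^{n-1}$ elements. Given $c\in\C^{\cM}$, we seek a solution of \eqref{E:helm} that lies in $H^2(kY\times(-\infty,t))$ for all $t$ and has, for $z>\max f_k$, the form
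\begin{equation}\label{E:rad}
u=\sum_{m\in\cM}\zeta_m^{-1/2}\big(c_me^{-i\zeta_mz}+c'_me^{i\zeta_mz}\big)e_m+\sum_{m\notin\cM}c'_me^{i\zeta_mz}e_m .
\end{equation}

\begin{proposition}\label{P:wp}
There is a unique such solution $u=u_c$. The matrix $S$ defined by $Sc=(c'_m)_{m\in\cM}$ satisfies
\begin{equation}\label{E:energy}
|c|^2-|Sc|^2=\im q\;\|u_c\|^2_{L^2(kP)} .
\end{equation}
\end{proposition}

\begin{proof}
Green's formula gives \eqref{E:energy}. If $c=0$, then $u$ vanishes in $kP$. It therefore solves $(\Delta+1)u=0$, is analytic, and vanishes identically. For existence, fix $t>\max f_k$. On $H^1(kY\times(-\infty,t))$ the problem corresponds to the form
\[
\int\big(|\nabla u|^2-(1+q\one_{kP})|u|^2\big)\,dx-i\sum_m\zeta_m|\jb{u(\cdot,t),e_m}|^2 .
\]
If $\one_{kP}$ is replaced by $1$, which is a compact perturbation, the form becomes coercive after multiplication by $e^{i\vartheta}$ with $\vartheta<\pi/2$ close to $\pi/2$. The Fredholm alternative and elliptic regularity finish the proof.
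\end{proof}

In particular $S$ is a contraction and $\|s\|_{L^2}\le C|c|$.

\begin{definition}
The \emph{reflectance} of the wall is $\rho(f,k,q)=N^{-1}\|S\|_{HS}^2\in[0,1]$, where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. We call $f$ a \emph{perfect absorber} if $\sup_{q\in Q}\rho(f,k,q)\to0$ as $k\to\infty$ for every compact $Q\subset\{\im q>0\}$.
\end{definition}

\subsection{Estimates on a subspace of small codimension}

The following quantity measures a wave in the material and in a layer above it:
\[
\alpha_u(y)=\int_\R|u(y,f_k(y)+t)|^2\jb{t_+}^{-8}\,dt,\qquad t_+=\max(t,0).
\]

\begin{lemma}\label{L:comm}
For every Schwartz function $g$ we have
\[
\big|[g(D_z),\one_{kP}]u\big|(y,f_k(y)+t)\le C\jb t^{-2}\alpha_u(y)^{1/2},\qquad \int_{-\infty}^{f_k(y)}|g(D_z)u|^2dz\le C\alpha_u(y).
\]
\end{lemma}

\begin{proof}
On each vertical line the kernel of the commutator vanishes unless $t$ and $t'$ have opposite signs. It is therefore $O(\jb t^{-2}\jb{t'}^{-5})$, and the Cauchy--Schwarz inequality gives the first bound. The second follows from the first, since $g(D_z)$ is bounded on $L^2(\R)$.
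\end{proof}

The wall may have deep cavities, and we do not try to exclude resonances in them. Instead we show that they can affect only a small proportion of the incident waves.

\begin{proposition}\label{P:apriori}
For every $\eps\in(0,1)$ there is a constant $C_\eps$ with the following property. For all $f$, $k$ and $q\in Q$ there is a subspace $V\subset\C^\cM$ of codimension at most $\eps N$ such that, for all $c\in V$,
\begin{equation}\label{E:apriori}
\|\partial_z^2u_c\|_{L^2}\le C_\eps|c|\ \text{ on every unit slab},\qquad \int_{kY}\alpha_{u_c}\,dy\le C_\eps|c|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The coefficients of $u=u_c$ and $s$ in the basis $e_m$ satisfy $u_m''+\zeta_m^2u_m=-s_m$. Write
\[
\partial_z^2u=F+G,\qquad F=-\sum_{m\in\cM}\zeta_m^2u_me_m .
\]
If $\zeta_m^2\ge0$, then $G_m=-s_m$. If $\zeta_m^2<0$, then $u_m\in H^2(\R)$ and $\|G_m\|=\|u_m''\|\le\|s_m\|$. Hence $\|G\|_{L^2}\le C|c|$. Consider the Hermitian form
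\[
\mathcal Q(c)=\iint|F|^2\jb{z-f_k(y)}^{-2}\,dy\,dz .
\]
For a function $\varphi$ of one variable and $t\ge0$, Taylor's formula gives
\[
|\varphi(t)|^2\le C\jb t^5\Big(\int_{-1}^0|\varphi|^2+\int_\R|\varphi''(t')|^2\jb{t'}^{-2}dt'\Big).
\]
Applying this on vertical lines and using \eqref{E:energy}, we obtain
\begin{equation}\label{E:layer}
\int\alpha_u\,dy\le C\big(|c|^2+\mathcal Q(c)\big).
\end{equation}

The function $\sum_{m\in\cM}\zeta_m^2(|u_m'|^2+\zeta_m^2|u_m|^2)$ of $z$ dominates $\|F(\cdot,z)\|^2$, vanishes at $-\infty$, and has derivative $2\re\jb{s,\partial_zF}_{L^2(kY)}$. Therefore
\[
\sup_z\|F(\cdot,z)\|^2\le C|c|\,\|\partial_zF\|_{L^2(kP)}.
\]
Let $\phi\in C_c^\infty(\R)$ equal $1$ on $[-2,2]$. Then
\[
\partial_zF=\phi(D_z)\partial_z^3u-\phi(D_z)\partial_zG+(1-\phi(D_z))\partial_zF .
\]
The second term is $O(|c|)$ in $L^2$. So is the third, since it arises from the $s_m$ by multipliers of modulus $|(1-\phi(\zeta))\zeta\zeta_m^2/(\zeta^2-\zeta_m^2)|\le C$. The first is controlled in $L^2(kP)$ by Lemma~\ref{L:comm} and \eqref{E:layer}. Since $\sum_{m\in\cM}e_m(y)^2\le C$, we conclude that
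\begin{equation}\label{E:sublinear}
\sup_x|F(x)|^2\le C\sup_z\|F(\cdot,z)\|^2\le C|c|\big(|c|+\mathcal Q(c)^{1/2}\big).
\end{equation}

For $R\ge1$ let $V_R$ be spanned by the eigenvectors of $\mathcal Q$ with eigenvalues at most $R^2$. By \eqref{E:sublinear} the linear functional $c\mapsto F(x)$ on $V_R$ has squared norm at most $CR$. This squared norm is the sum of $|F(x)|^2$ over an orthonormal basis of $V_R$. Integrating in $x$, we find that $\mathcal Q|_{V_R}$ has trace at most $CRN$. Thus $\mathcal Q$ has at most $CN/R$ eigenvalues in $(R^2/4,R^2]$. Summation over dyadic values shows that $V_R$ has codimension at most $CN/R$. We take $V=V_R$ with $R=C/\eps$.
\end{proof}

From now on $\eps$ is fixed, and constants may depend on it. We choose an orthonormal basis $(c_j)_j$ of $V$ and form the vector-valued wave
\[
U=(u_{c_j})_j,\qquad\text{so that}\qquad \int_{kY}\alpha_U\,dy\le CN .
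\]
As in the preceding proof, a linear functional $\ell$ with $|\ell(u_c)|\le C|c|$ on $V$ satisfies $|\ell(U)|\le C$, where $|\cdot|$ is the Euclidean norm.

\begin{corollary}\label{C:point}
Let $g\in C_c^\infty(\R\setminus\{0\})$ and $\chi\in C_c^\infty(\{\xi:\zeta\neq0\})$. The following bounds hold with constants independent of $f$ and $k$.
\begin{enumerate}
\item[(i)] For $c\in V$ we have $\|g(D_z)u_c\|_{H^2}\le C|c|$ on every unit slab. Moreover $|g(D_z)U|\le C$, and $|\nabla g(D_z)U|\le C$ if $n=2$.
\item[(ii)] We have $|\chi(D)U|+|\nabla\chi(D)U|\le C$ and $|(\Delta+1)\chi(D)U(x)|\le C_l\jb{\dist(x,kP)}^{-l}$ for all $l$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $g(D_z)u_c$ is the convolution in $z$ of $\partial_z^2u_c$ with a Schwartz function. This gives an $L^2$ bound on unit slabs, and \eqref{E:helm} improves it to an $H^2$ bound. Pointwise bounds follow from Sobolev's inequality. For the gradient in the case $n=2$ we also use that all $z$-derivatives of $g(D_z)u_c$ obey the same $H^2$ bound. For (ii), write $\chi(D)=\chi(D)g(D_z)$ with a suitable $g$, and note that $\chi(D)$ has a Schwartz kernel while $s$ vanishes outside $kP$ and has norm $O(|c|)$.
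\end{proof}

\section{Energy currents and measures on rays}\label{S:rays}

The current of a vector-valued function $v$ is $\cur[v]=\im(\bar v\cdot\nabla v)$. For $g\in C_c^\infty(0,1)$ with $0\le g\le1$, the field $g(D_z)U$ consists of waves that travel obliquely upwards. The power it carries away is
\[
E_g=\sum_j\sum_{m\in\cM}g(\zeta_m)^2|(Sc_j)_m|^2\le N\rho .
\]
We can choose $g$ so that, for large $k$, at most $\eps N$ modes in $\cM$ have $g(\zeta_m)\ne1$. Since $S$ is a contraction, we then have
\begin{equation}\label{E:reduce}
\rho\le2\eps+E_g/N .
\end{equation}

\begin{lemma}\label{L:flux}
Let $v=g(D_z)U$. Then $E_g=\int_{kY\times\R}\dv\cur[v]\,dx$ and
\begin{equation}\label{E:div}
\dv\cur[v]\le C\jb{z-f_k(y)}^{-2}\alpha_U(y)^{1/2}|v| .
\end{equation}
In $k\Omega$ the same bound holds for $|\dv\cur[v]|$.
\end{lemma}

\begin{proof}
By \eqref{E:helm},
\[
\dv\cur[v]=-\im q\;\one_{kP}|v|^2-\im\big(q\,\bar v\cdot[g(D_z),\one_{kP}]U\big),
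\]
so the bounds follow from Lemma~\ref{L:comm}. The flux through $kY\times\{z\}$ tends to $0$ as $z\to-\infty$, and by \eqref{E:rad} it tends to $E_g$ as $z\to+\infty$.
\end{proof}

Now fix $f$ and a sequence $k\to\infty$ along which $q$ converges in $Q$. We pass to subsequences freely. We use the existence, localization and invariance theorems for semiclassical measures \cite{GMMP}, \cite[Chapter 5]{Zworski}, with parameter $1/k$ and with summation over the components of $U$. By Corollary~\ref{C:point} they provide a nonnegative Radon measure $\mu$ on $\Omega\times\{\zeta\ne0\}$ such that $(\chi(D)U)(k\,\cdot)$ has semiclassical measure $|\chi|^2\mu$ in $\Omega$ for every $\chi$ as above. This measure is carried by $\{|\xi|=1\}$ and satisfies $\xi\cdot\nabla_x\mu=0$. The bounded fields $\cur[\chi(D)U](k\,\cdot)$ converge weakly in $\Omega$ to $\int|\chi|^2\xi\,\mu(\cdot,d\xi)$. Since $(\Delta+1)g(D_z)U$ is negligible on dilates of compact subsets of $\Omega$, we may also replace $\chi(\xi)$ by $g(\zeta)$.

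A \emph{ray} is a maximal oriented open segment or half-line in $\Omega$ that is not horizontal. Half-lines are called \emph{incoming} or \emph{outgoing}. By invariance, $\mu$ is the integral of arc length on rays with respect to a measure $\lambda$ on the set of rays. We write $\lambda_0$ for the measure on rays that corresponds in the same way to $(2\pi)^{1-n}dx\,d\xi$, with $d\xi$ the surface measure of the sphere. We record three consequences.
\begin{enumerate}
\item[(R1)] If a piece of a Lipschitz hypersurface in $\Omega$ is transversal to all directions in $\supp\chi$, with the same orientation, then the limit flux of $\cur[\chi(D)U](k\,\cdot)$ through it is $\int|\chi|^2d\lambda$, taken over the rays that cross it. This is at most a constant times the area of the piece.
\item[(R2)] The limit of $k^{1-n}E_g$ is $\int g^2d\lambda$, taken over the outgoing rays that cross $Y\times\{t\}$, for any $t>\max f$. This follows from Lemma~\ref{L:flux}.
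\item[(R3)] On incoming rays $\lambda\le\lambda_0$, and per period $\lambda$ has at least $1-\eps$ times the mass of $\lambda_0$. Indeed, by \eqref{E:rad} an orthonormal basis of the whole space $\C^\cM$ produces $\lambda_0$, and the contribution of $V^\perp$ is nonnegative and has total flux at most $\eps N$.
\end{enumerate}

\section{Non-differentiable profiles and perfect absorption}\label{S:black}

In this section $n=2$. We prove our main result.

\begin{theorem}\label{T:black}
Every $f\in C([0,1])$ that satisfies \eqref{E:Dini} is a perfect absorber.
\end{theorem}

\begin{remark}
By a theorem of Jarn\'{\i}k \cite{Jarnik}, \eqref{E:Dini} holds on a residual subset of $C([0,1])$. A typical continuous wall is therefore a perfect absorber.
\end{remark}

We need one consequence of the Denjoy--Young--Saks theorem \cite[Chapter IX]{Saks}. If $D_-f$ denotes the lower left Dini derivative, then
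\begin{equation}\label{E:DYS}
\text{for a.e. }y:\qquad D^+f(y)=+\infty\iff D_-f(y)=-\infty .
\end{equation}
In particular, \eqref{E:Dini} is invariant under reflection of the $y$-axis.

We fix $g$ and a sequence $k\to\infty$ as in Section~\ref{S:rays}, and put $v=g(D_z)U$. We may assume that the measures $\alpha_U(ky)\,dy$ converge weakly to a periodic Radon measure $A$ on $\R$. Up to a constant, $A$ dominates the absorbed power. Its singular part is denoted by $A^s$.

\subsection{A sideways energy estimate}

Because $v$ is band-limited in $z$, we can use $y$ as an evolution variable. Let $Z\subset(0,1)$ be a compact interval with $\supp g$ in its interior. Let $\kappa\in C_c^\infty(\R)$ be real and equal to $(1-\zeta^2)^{1/2}$ on $Z$, and put $\gamma=g/(2i\kappa)$. The fields $v_\pm=\frac12v\pm\gamma(D_z)\partial_yU$ are bounded by Corollary~\ref{C:point}, and
\begin{equation}\label{E:oneway}
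v=v_++v_-,\qquad \partial_yv_\pm=\pm i\kappa(D_z)v_\pm\mp\gamma(D_z)s,\qquad s=q\one_{kP}U .
\end{equation}
The field $v_+$ travels to the right and $v_-$ to the left. In this subsection and the next, scalar products are those of $L^2(dz)$.

Let $\omega(z)=\pi^{-1}\jb z^{-2}$ and $\varphi^*=(\omega*|\varphi|^2)^{1/2}$. Note that $\omega*\omega\le2\omega$, and that $|\varphi|\le C\varphi^*$ if $\varphi$ has spectrum in $Z$. If $\theta$ is bounded and nondecreasing in $z$, then
\begin{equation}\label{E:mono}
\big|\jb{[\kappa(D_z),\theta]\varphi,\psi}\big|\le C\int\varphi^*\psi^*\,\partial_z\theta .
\end{equation}
To see this, write $|\theta(z)-\theta(z')|$ as the integral of the measure $\partial_z\theta$ over the points $t$ between $z$ and $z'$. For such $t$ the kernel of $\kappa(D_z)$ at $(z,z')$ is at most $C\omega(z-t)\omega(z'-t)$.

Given an interval $J=[a,b]$ and numbers $L,M\ge1$, we define on $kJ\times\R$
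\[
\theta(y,z)=\exp\Big(-\frac1M\int_{ka}^y\one_{kP}\big(y',z-L(y-y')\big)\,dy'\Big),\qquad \beta=\frac1M\one_{kP}\,\theta .
\]
Since $P$ is a subgraph, $\theta$ is nondecreasing in $z$. Moreover $0<\theta\le1$, $\theta(ka,\cdot)=1$, and
\begin{equation}\label{E:theta}
\partial_y\theta=-L\,\partial_z\theta-\beta .
\end{equation}
For each $y$ we put $\Theta=\omega*\theta$ and $\cN(\varphi)=\int(\varphi^*)^2(\beta\,dz+\partial_z\theta)$.

\begin{lemma}\label{L:side}
There are constants $L$ and $C$, depending only on $g$ and $\kappa$, such that the following holds for every $M\ge1$ and every vector-valued $s\in L^2(kJ\times\R)$ vanishing outside $kP$.
\begin{enumerate}
\item[(i)] For a.e. $y$, both $|\jb{\theta\gamma(D_z)s,\varphi}|$ and $|\jb{\Theta\gamma(D_z)s,\varphi}|$ are at most $C\|s(y,\cdot)\|\,(M\cN(\varphi))^{1/2}$.
\item[(ii)] If $d\in H^1(kJ;L^2(\R))$ solves $\partial_yd=\pm i\kappa(D_z)d+\gamma(D_z)s$, then
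\[
\int_{kJ}\cN(d)\,dy\le C\big(\|d(ka,\cdot)\|^2+M\|s\|^2_{L^2(kJ\times\R)}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\theta\le2\Theta$ and $\Theta(z')\le C\jb{z-z'}^2\Theta(z)$. Hence $\bar\gamma(D_z)(\theta\varphi)$ and $\bar\gamma(D_z)(\Theta\varphi)$ are pointwise bounded by $C\Theta\varphi^*$. Next, $\Theta-\theta$ is the convolution of $\partial_z\theta$, a measure of mass at most one, with a function that is $O(\jb z^{-1})$. Therefore $(\Theta-\theta)^2\le C\,\omega*\partial_z\theta$, and
\[
\int\one_{kP}\Theta^2(\varphi^*)^2dz\le2\int\one_{kP}\,\theta\,(\varphi^*)^2dz+C\int\big(\omega*(\varphi^*)^2\big)\,\partial_z\theta\le CM\cN(\varphi).
\]
This proves (i). For (ii) we use \eqref{E:theta}, then \eqref{E:mono} with $\Theta$ in place of $\theta$, and (i):
\[
\frac{d}{dy}\jb{\Theta d,d}\le-\int(d^*)^2\big(\beta\,dz+(L-C_0)\partial_z\theta\big)+C\|s(y,\cdot)\|(M\cN(d))^{1/2}.
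\]
Here $C_0$ depends only on $\kappa$. We take $L=C_0+1$, apply Young's inequality and integrate over $kJ$.
\end{proof}

\subsection{Emission and absorption on steep parts of the wall}

The next lemma shows that a steep part of the wall emits little unless it also absorbs. Nothing is assumed about its fine structure. It could, for instance, consist of thin sheets that form an almost lossless Bragg mirror for some directions. The Hilbert--Schmidt estimate at the end of the proof shows that such directions are few.

\begin{lemma}\label{L:cliff}
For every $\delta>0$ there is a constant $C_\delta$ with the following property. Let $J=[a,b]$ satisfy $H:=f(b)-f(a)\in(0,1]$, and put $T=(f(a),f(b))$. Let $\mathcal O$ be the set of rays that cross $\{a\}\times T$ upwards and to the left, and afterwards rise by more than $H$. Then
\[
\int_{\mathcal O}g^2d\lambda\le\delta H+C_\delta\big(|J|+A(J)\big).
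\]
\end{lemma}

\begin{proof}
By (R1) we may assume $|J|\le H$. Choose $\tilde g\in C_c^\infty(\R)$ supported in $Z$, with $0\le\tilde g\le1$ and $\tilde g=1$ near $\supp g$, and put $\cE(t)=e^{it\kappa(D_z)}\tilde g(D_z)$. We describe a ray of $\mathcal O$ by its height $z$ at $y=a$ and by $\zeta$. This makes $\mathcal O$ an open subset of $T\times(0,1)$. Let $\chi\in C_c^\infty(\mathcal O)$, $0\le\chi\le1$, be supported where $\tilde g=1$, and define
\[
\Op(\chi)\varphi(z)=\frac1{2\pi}\iint e^{i(z-z')\zeta}\chi(z'/k,\zeta)\varphi(z')\,dz'd\zeta,\qquad w(y)=\cE(ka-y)\Op(\chi)v_-(ka).
\]
For large $k$ the norm of $\Op(\chi)$ is at most $2$. Near the dilate of any compact part of $\{a\}\times T$ the source in \eqref{E:oneway} is negligible. Hence the semiclassical measure of $v_-(ka)$ on $T$ is the slice at $y=a$ of the leftward part of $g^2\mu$, and
\begin{equation}\label{E:X}
X:=\jb{v_-(ka),w(ka)}=k\int_{\mathcal O}\chi g^2\kappa^{-1}d\lambda+o(k).
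\end{equation}
We estimate $X$ in three steps. All estimates hold for large $k$, with constants $C$ independent of $J$, $\chi$ and $M$.

\emph{Step 1: bounds for $w$.} Since $v_-$ is bounded, $\|w(ka)\|^2\le CkH$. Let $v_-^c$ and $w^c$ be obtained from a single wave $u_c$, $c\in V$, as $v_-$ and $w$ were obtained from $U$. We claim that
\begin{equation}\label{E:op}
\|w^c(ka)\|\le C|c| .
\end{equation}
Choose $c_1\in(0,1]$, depending only on $Z$, so that rays with $\zeta\in Z$ rise by at most $H$ over a horizontal distance $c_1H$. For $y\in k[a-c_1H,a]$, Duhamel's formula gives
\[
w^c(ka)=\Op(\chi)\cE(y-ka)v^c_-(y)+\int_y^{ka}\Op(\chi)\cE(y'-ka)\gamma(D_z)(q\one_{kP}u_c)(y')\,dy'.
\]
By non-stationary phase, the kernels of these operators are negligible, with rapid decay, unless the input point $(y',z')/k$ is close to a ray from $\supp\chi$. In the present range of $y'$ these rays keep a positive distance from $P$, so the integral is negligible. Thus
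\[
\|w^c(ka)\|\le2\|v^c_-(y)\|_{L^2(kT')}+o(1)|c|,\qquad T'=(f(a),f(b)+H).
\]
We square this and average over $y$. The set $kY\times kT'$ is covered by $O(kH)$ unit slabs, so Corollary~\ref{C:point}(i) yields \eqref{E:op}. Since $w^c(y)$ has spectrum in $Z$, it follows that $|w^c|\le C|c|$ pointwise, and hence that $|w|\le C$.

Lemma~\ref{L:side}(ii) with $s=0$ gives in addition
\begin{equation}\label{E:Nw}
\iint\beta|w|^2\le C\int_{kJ}\cN(w)\,dy\le CkH .
\end{equation}

\emph{Step 2: moving $X$ into the material.} Put $B=\int_{kJ}\alpha_U\,dy$, so that $\|s\|^2_{L^2(kJ\times\R)}\le CB$. By \eqref{E:oneway} and \eqref{E:theta},
\[
\frac d{dy}\jb{\theta v_-,w}=-\jb{\beta v_-,w}-L\int v_-\cdot\bar w\;\partial_z\theta+\jb{i[\kappa(D_z),\theta]v_-,w}+\jb{\theta\gamma(D_z)s,w}.
\]
The second and third terms are $O(1)$, by \eqref{E:mono} and because $v_-$ and $w$ are bounded. By Lemma~\ref{L:side}(i) and \eqref{E:Nw}, the integral of the last term over $kJ$ is $O((MBkH)^{1/2})$.

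The boundary term at $y=kb$ is negligible. Indeed, $w$ moves downwards as $y$ increases, so $w(kb)$ is negligible above height $kt$ for some $t<f(b)$. Below that height $\theta(kb,\cdot)$ is exponentially small in $k$, by the continuity of $f$ at $b$. We obtain
\begin{equation}\label{E:X2}
X=\iint\beta\,v_-\cdot\bar w+O\big(k|J|+(MBkH)^{1/2}\big)+o(k).
\end{equation}

\emph{Step 3: the wave travelling to the right.} Write $v_+=v_0+d$ with $v_0(y)=\cE(y-ka)v_+(ka)$. Then $v_-=v-d-v_0$. Lemma~\ref{L:comm} gives $\iint\beta|v|^2\le CB$. Since $d(ka)=0$, Lemma~\ref{L:side}(ii) gives $\iint\beta|d|^2\le CMB$. By \eqref{E:Nw}, the contributions of $v$ and $d$ to \eqref{E:X2} are $O((MBkH)^{1/2})$.

It remains to treat $v_0$. On $kJ\times\R$ the function $w$ is negligible outside a range of heights of length $CkH$. Let $\beta_0$ be the restriction of $\beta$ to this range. We have $\beta\le1/M$, and by \eqref{E:theta} the integral of $\beta\,dy$ along any line of slope $L$ is at most one. Hence $\|\beta_0\|_{L^2}^2\le CkH/M$. Up to a negligible error,
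\[
\iint\beta\,v_0\cdot\bar w=\jb{v_+(ka),\mathcal Bw(ka)},\qquad \mathcal B=\int_{kJ}\cE(ka-y)\,\beta_0(y,\cdot)\,\cE(ka-y)\,dy .
\]
On the Fourier side, the kernel of $\mathcal B$ is supported in $Z\times Z$ and bounded by
\[
C\big|\hat\beta_0\big(\kappa(\zeta)+\kappa(\zeta'),\zeta-\zeta'\big)\big| .
\]
On $Z$ the derivative $\kappa'$ is negative and bounded away from zero. Therefore the map $(\zeta,\zeta')\mapsto(\kappa(\zeta)+\kappa(\zeta'),\zeta-\zeta')$ is injective on $Z\times Z$, with Jacobian bounded away from zero. Plancherel's theorem gives $\|\mathcal B\|_{HS}^2\le CkH/M$. By \eqref{E:op},
\[
\|\mathcal Bw(ka)\|^2=\sum_j\|\mathcal Bw^{c_j}(ka)\|^2\le C\|\mathcal B\|^2_{HS}\le CkH/M .
\]
The function $\mathcal Bw(ka)$ is negligible outside an interval of length $CkH$, and $v_+$ is bounded. The contribution of $v_0$ is thus $O(kHM^{-1/2})$.

Since $\limsup B/k\le A(J)$ and $\kappa\le1$ on $Z$, it follows from \eqref{E:X} and \eqref{E:X2} that
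\[
\int_{\mathcal O}\chi g^2d\lambda\le C\big(HM^{-1/2}+|J|+(MHA(J))^{1/2}\big).
\]
We let $\chi$ increase to $1$ on $\mathcal O\cap\{g\neq0\}$, choose $M$ large in terms of $\delta$, and use Young's inequality.
\end{proof}

\subsection{Pits and the flux through their mouths}

A \emph{pit} is a bounded component $I$ of a set $\{y\in\R:f(y)<t\}$, and $I\times\{t\}$ is its \emph{mouth}. Let $\Phi(I)=\int g^2d\lambda$, taken over the rays that cross the mouth.

\begin{lemma}\label{L:pit}
Assume \eqref{E:Dini}. For every $\delta>0$ there is a constant $C_\delta$ such that every pit satisfies
\[
\Phi(I)\le\delta|I|+C_\delta A^s(\overline I).
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to consider the rays that travel to the left. Let $\sigma$ bound the absolute slopes of the rays with $\zeta\in Z$, and put
\[
K=\{y\in\overline I:\ f(y')+\sigma y'\le f(y)+\sigma y\ \text{ for all }y'\in\overline I\text{ with }y'\le y\}.
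\]
This set is compact and contains both endpoints of $I$. Except at the left endpoint we have $D_-f\ge-\sigma$ on $K$, so $|K|=0$ by \eqref{E:Dini} and \eqref{E:DYS}. Each ray under consideration starts at a point $(y,f(y))$ with $y\in K$. Indeed, between its starting point and the mouth the wall lies below the ray, and on the rest of $I$ it lies below the mouth.

Remove finitely many components of $I\setminus K$ from $\overline I$. What remains is a disjoint union of closed intervals $J_i=[a_i,b_i]$ with endpoints in $K$. As more components are removed, these unions decrease to $K$, and so
\[
\sum_i|J_i|\to0,\qquad \sum_iA(J_i)\to A(K)\le A^s(\overline I).
\]
Put $H_i=(f(b_i)-f(a_i))_+$. Since $f(y)+\sigma y$ is nondecreasing on $K$, we have $\sum_iH_i\le\sigma|I|$.

Fix $r\in(0,1)$ and consider only the rays that start at least $r$ below the mouth. By continuity we may assume $H_i+\sigma|J_i|<r$ for all $i$. The rays starting at any one point form a null set, by (R1). Every other ray that starts over $J_i$ crosses the line $y=a_i$ at a height in $(f(a_i),f(b_i)+\sigma|J_i|]$. Those crossing at heights of at least $f(b_i)$ contribute at most $C|J_i|$, again by (R1). The others rise by more than $H_i$ before they reach the mouth, so Lemma~\ref{L:cliff} applies to them. The total is at most
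\[
\delta\sigma|I|+C_\delta\sum_i\big(|J_i|+A(J_i)\big).
\]
We pass to the limit in the covering, let $r\to0$, and rename $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:black}]
In view of \eqref{E:reduce}, and since $\eps$ and the sequence are arbitrary, it suffices to show $E_g/k\to0$ along a subsequence.

We may assume that the bounded fields $\cur[v](k\,\cdot)$ converge weakly$^*$ to some $\cur\in L^\infty(\R^2)$, and that $\alpha_U(k\,\cdot)^{1/2}$ converges weakly in $L^2_{\rm loc}(\R)$ to some $\phi$. By Lemma~\ref{L:comm} we have $\|v\|^2_{L^2(kP)}\le Ck$, so $v(k\,\cdot)\to0$ in $L^2(P)$ and $\cur=0$ in $P$. In $\Omega$ we have $\dv\cur=0$. Passing to the limit in \eqref{E:div} shows that $\dv\cur$ is bounded above by the lift of $C\phi\,dy$ to $\Gamma$. Hence $\dv\cur$ is a signed Radon measure carried by $\Gamma$, and its projection $\nu$ to the $y$-axis satisfies
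\begin{equation}\label{E:nu}
\nu\le C\phi\,dy .
\end{equation}
By (R2), the mass of $\nu$ on one period is $2\lim E_g/k$.

Let $I$ be a pit with mouth at height $t$. Apart from their upper endpoints, the sides of $I\times(-\infty,t)$ lie in the open set $P$. Since $\cur$ is bounded, the divergence theorem and (R1) give $\nu(I)=\Phi(I)$.

For a.e. $y$ we have $D^+f(y)=+\infty$ and $D_-f(y)=-\infty$. Then $f$ exceeds $f(y)$ at points arbitrarily close to $y$ on both sides, and the pits $I\ni y$ with $t\downarrow f(y)$ shrink to $\{y\}$. By Lebesgue's differentiation theorem, for a.e. $y$ the quotient $A^s(\overline I)/|I|$ tends to zero, and $\nu(I)/|I|$ tends to the density of the absolutely continuous part of $\nu$. Lemma~\ref{L:pit} shows that this density is at most $\delta$, for every $\delta>0$. The singular part of $\nu$ is nonpositive by \eqref{E:nu}. Consequently $\nu\le0$ and $\lim E_g/k=0$.
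\end{proof}

\section{Rectifiable walls and the necessity of roughness}\label{S:rect}

We now prove the converse statements.

\begin{theorem}\label{T:rect}
Suppose that $n=2$ and $f$ is continuous with a graph of finite length, or that $n=3$ and $f$ is Lipschitz. Then $\liminf_{k\to\infty}\inf_{q\in Q}\rho(f,k,q)>0$.
\end{theorem}

A smooth piece of an otherwise rough wall might lie hidden at the bottom of a pit. For a characterization we therefore test each piece of the wall in a duct of its own. If $I=[a,b]\subset[0,1]$ with $a<b$, we put $f_I(y)=f(a+|I|y)/|I|$ for $y\in[0,1]$.

\begin{theorem}\label{T:iff}
For $n=2$ and $f\in C([0,1])$ the following are equivalent.
\begin{enumerate}
\item[(i)] $D^+f=+\infty$ almost everywhere.
\item[(ii)] Every $f_I$ is a perfect absorber.
\item[(iii)] For every $I$ there is some $q$ with $\im q>0$ and $\liminf_{k\to\infty}\rho(f_I,k,q)=0$.
\end{enumerate}
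\end{theorem}

Both proofs rest on a version of Fresnel's law that holds almost everywhere. We call $x\in\Gamma$ \emph{regular}, with unit normal $\nor=\nor(x)$, if $P$ has density $\frac12$ at $x$ and, for each $\delta>0$, the cone $\{x+X:X\cdot\nor>\delta|X|\}$ lies in $\Omega$ near $x$. For a unit vector $\xi$ with $p:=-\xi\cdot\nor>0$, the reflected direction and the Fresnel coefficient are
\[
\xi^*=\xi+2p\,\nor,\qquad \mathrm r=\frac{p-\sqrt{p^2+q}}{p+\sqrt{p^2+q}}\ne0 .
\]
Here the root has positive imaginary part, and $q$ stands for the limit along our sequence.

\begin{lemma}\label{L:fresnel}
Let $n=2$, or let $f$ be Lipschitz. On the rays that end, respectively start, non-tangentially at regular points, $\lambda$ has the form $\cH^{n-1}(dx)\lambda_x^-(d\xi)$, respectively $\cH^{n-1}(dx)\lambda_x^+(d\xi)$. For $\cH^{n-1}$-a.e. regular $x$, the measure $\lambda_x^+$ is the image of $|\mathrm r|^2\lambda^-_x$ under $\xi\mapsto\xi^*$, on the set where neither $\xi$ nor $\xi^*$ is horizontal.
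\end{lemma}

\begin{proof}
\emph{Step 1: traces.} Fix a small $\delta>0$. The regular points split into countably many sets $\Sigma$ of small diameter, such that all points of $\Sigma$ are vertices of translates of one truncated cone of slope $\delta$ contained in $\Omega$. Let $e$ be the axis of this cone. Near $\Sigma$ the union of these cones is bounded by a $\delta$-Lipschitz graph $\Gamma'\supset\Sigma$ over $e^\perp$, and $\Gamma'+te\subset\Omega$ for small $t>0$. The normal of $\Gamma'$ equals $\nor$ a.e. on $\Sigma$. By the theorems of Egorov and Lusin we may assume that $\nor$ is continuous on $\Sigma$ and that the blow-ups of $\one_P$ converge to indicators of half-spaces in $L^1_{\rm loc}$, uniformly on $\Sigma$.

Let $\chi\in C_c^\infty(\{\zeta\neq0\})$ be supported close to the unit sphere and in one of the cones $\pm\xi\cdot e>3\delta|\xi|$. By (R1) applied to $\Gamma'+te$, $t\downarrow0$, the measure $|\chi|^2\lambda$ of the rays that meet $\Gamma'$ has a bounded density on $\Gamma'$. On $\Sigma$ we write this density as $\int|\chi|^2d\lambda_x^\pm$. Since $\delta$ and $\chi$ are arbitrary, this defines $\lambda^\pm_x$.

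By Corollary~\ref{C:point}(ii), the divergence of $\cur[\chi(D)U](k\,\cdot)$ on $\Gamma'+te$ is $O(k\jb{kt}^{-2})$. We multiply this field by a test function on $e^\perp$ and apply the divergence theorem between $\Gamma'+Re/k$ and $\Gamma'+t e$. Letting $k\to\infty$ and then $t\to0$, we find that every weak$^*$ limit in $L^\infty(\Sigma)$ satisfies
\begin{equation}\label{E:match}
\lim_k\ \nor(x)\cdot\cur[\chi(D)U](kx+Re)=\pm\int|\chi|^2d\lambda_x^\pm+O(1/R).
\end{equation}

\emph{Step 2: local bounds.} We claim that, for $x\in\Sigma$ and large $k$,
\begin{equation}\label{E:poly}
|U(kx+X)|+|\nabla U(kx+X)|\le C\jb{|X|}^C .
\end{equation}
By elliptic regularity it suffices to bound $u=u_c$, $c\in V$, by $CR^C|c|$ in $L^2$ on the cube of side $2R$ centred at $kx$. If $f$ is Lipschitz, this follows from the second estimate in \eqref{E:apriori}.

If $n=2$, move the origin to $kx$. Both $\partial_z^2u$ and $(\partial_y^2+1)u=-\partial_z^2u-s$ obey such a bound. Let $\pi_z$ and $\pi_y$ be the orthogonal projections of $L^2(-1,1)$ onto the spans of $\{1,z\}$ and of $\{\cos y,\sin y\}$, with values regarded as functions on $\R$. By variation of constants, $u-\pi_z\pi_yu=(u-\pi_zu)+\pi_z(u-\pi_yu)$ obeys the bound as well. The function $\pi_z\pi_yu$ lies in a four-dimensional space of analytic functions. On this space the $L^2$ norms over subsets of $(-1,1)^2$ of measure at least one are uniformly equivalent. The material occupies such a subset, and there $u$ is $O(|c|)$ by \eqref{E:energy}. This proves \eqref{E:poly}.

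\emph{Step 3: blow-up.} Let $x_0$ be a density point of $\Sigma$ in $\Gamma'$ that is a Lebesgue point of $\int|\chi|^2d\lambda^\pm_x$ for a countable dense family of $\chi$. Let $r_k\to0$ slowly, and average
\[
U(kx+X)\cdot\overline{U(kx+X')}
\]
over $x\in\Sigma\cap B(x_0,r_k)$. By \eqref{E:poly} a subsequence converges locally uniformly to a positive definite kernel. We write it as $\jb{\mathcal U(X),\mathcal U(X')}$, where $\mathcal U$ takes values in a Hilbert space and has polynomial growth. The function $\mathcal U$ solves \eqref{E:helm} with the half-space $\{X\cdot\nor(x_0)<0\}$ in place of $kP$.

The kernel is invariant under translation by any $X_0\perp\nor(x_0)$. Indeed, translation in $e^\perp$ by the projection of $X_0/k$ moves all but a vanishing proportion of the points $x\in\Sigma\cap B(x_0,r_k)$ to points of this set of the form $x+X_0/k+o(1/k)$. So the tangential translations act on the values of $\mathcal U$ as a unitary group.

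We apply the spectral theorem to this group. For tangential frequencies $\tau$ with $|\tau|<1$, put $p=(1-|\tau|^2)^{1/2}$ and $t=X\cdot\nor(x_0)$. The equation becomes an ordinary differential equation in $t$. Its solutions of polynomial growth are, for $t>0$, the multiples of $e^{-ipt}+\mathrm re^{ipt}$. Let $\varsigma(d\tau)$ be the spectral measure of the corresponding amplitude. As $R\to\infty$, the normal current of $\chi(D)\mathcal U$ at $Re$ tends to
\[
-\int|\chi(\tau-p\nor)|^2\,p\,\varsigma(d\tau)\qquad\text{or}\qquad \int|\chi(\tau+p\nor)|^2\,|\mathrm r|^2p\,\varsigma(d\tau),
\]
according to the cone that supports $\chi$. If $r_k\to0$ slowly enough, \eqref{E:match} identifies these limits with $-\int|\chi|^2d\lambda^-_{x_0}$ and $\int|\chi|^2d\lambda^+_{x_0}$. Letting $\delta\to0$ along a sequence completes the proof.
\end{proof}

\begin{proposition}\label{P:return}
Let $n=2$ and let $F\ge f$ be continuous with a graph of finite length, or let $n=3$ and let $F=f$ be Lipschitz. Let $B$ be the set of points of the graph of $F$ over $Y$ that are not regular points of $\Gamma$. If $\cH^{n-1}(B)<1$, then $\liminf_{k\to\infty}\inf_{q\in Q}\rho(f,k,q)>0$.
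\end{proposition}

\begin{proof}
Choose $\eps<1-\cH^{n-1}(B)$ and take any sequence as in Section~\ref{S:rays}. Consider the billiard in $\{z>F(y)\}$ modulo periods. By the area formula, the kinematic measure of the segments that end or start on the graph of $F$ is $(2\pi)^{1-n}|\xi\cdot\nor|\,d\cH^{n-1}d\xi$. This measure is finite, and specular reflection is defined almost everywhere, is injective, and preserves it.

The successive images of the set of incoming half-lines are disjoint. Hence almost every incoming trajectory leaves after finitely many reflections, and the proportion of trajectories that ever meet a copy of $B$ is at most $\cH^{n-1}(B)$. Almost all the others consist of rays of $\Omega$ that are joined at regular points.

By (R3), a set of these trajectories of positive measure starts with rays on which $\lambda_0\ll\lambda$. By Lemma~\ref{L:fresnel} and $\mathrm r\neq0$, this relation persists at each reflection. Therefore $\lambda$ gives positive mass to the non-vertical outgoing rays. By (R2) we have $\lim k^{1-n}E_g>0$ for some $g$, and we recall that $\rho\ge E_g/N$.
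\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rect}]
At $\cH^{n-1}$-a.e. point the wall has a tangent plane, with air on one side and material on the other. These points are regular, so Proposition~\ref{P:return} applies with $F=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:iff}]
Theorem~\ref{T:black} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that (i) fails. By \eqref{E:DYS}, on a set of positive measure we have both $D^+f<+\infty$ and $D_-f>-\infty$. Hence, for some $\sigma$, the Lipschitz function $F(y)=\max_{y'}(f(y')-\sigma|y-y'|)\ge f(y)$ agrees with $f$ on a set $E$ of positive measure. If $y$ is a density point of $E$ at which $F$ is differentiable, then $(y,f(y))$ is regular. Choose an interval $I$ with $(1+\sigma^2)^{1/2}|I\setminus E|<|I|$. Proposition~\ref{P:return} applies to $f_I$ and $F_I$, so (iii) fails.
\end{proof}

\section{Corrugated and fractional Brownian walls in $\R^3$}\label{S:3d}

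In this section $n=3$. Recall that the fractional Brownian field of index $H\in(0,1)$ is the continuous centred Gaussian field $B_H$ on $\R^2$ with $B_H(0)=0$ and $\mathbb E|B_H(y)-B_H(y')|^2=|y-y'|^{2H}$.

\begin{theorem}\label{T:3d}\mbox{}
\begin{enumerate}
\item[(i)] If $f(y_1,y_2)=f_1(y_1)$, where $f_1$ is continuous and satisfies \eqref{E:Dini}, then $f$ is a perfect absorber.
\item[(ii)] If $f=aB_H|_{\overline Y}$ with $a>0$ and $H\in(0,1)$, then $\sup_{q\in Q}\rho(f,k,q)\to0$ in probability as $k\to\infty$.
\end{enumerate}
\end{theorem}

For (ii) we use pits whose width is comparable to the wavelength. For $R\ge10$ we call $y\in kY$ \emph{$R$-sheltered} if $B(y,2R)\subset kY$ and $f_k(y')\ge f_k(y)+R^{14}$ whenever $R\le|y'-y|\le2R$.

\begin{lemma}\label{L:shelter}
If $y$ is $R$-sheltered, then $|g(D_z)U|(y,f_k(y)+t)\le CR^{-1/4}$ for $|t|\le R$, with $C$ independent of $f$, $k$ and $R$.
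\end{lemma}

\begin{proof}
Move the origin to $(y,f_k(y))$, put $\Lambda=R^{14}$, and let $u=u_c$ with $c\in V$, $|c|=1$. We use the elementary inequality
\begin{equation}\label{E:horm}
\|w\|_{L^2}\le CR^2\|(\Delta+1)w\|_{L^2},
\end{equation}
valid in any dimension for $w\in H^2$ supported in $\{|y_1|\le2R\}$. After a Fourier transform in the other variables, it follows from two applications of $\|\varphi\|\le4R\|\varphi'-b\varphi\|$, which holds for all $b\in\C$ and all $\varphi$ supported in $[-2R,2R]$.

The shell $\{R<|y|<2R,\ |z|<\Lambda\}$ lies in the material. For a cutoff $\varphi$ supported there, testing \eqref{E:helm} with $\varphi^2\bar u$ gives $\|\varphi u\|+\|\varphi\nabla u\|\le C\|u\nabla\varphi\|$. Five iterations and \eqref{E:energy} show that $\|u\|_{H^1}\le CR^{-5}$ on $\{5R/4<|y|<7R/4,\ |z|<\Lambda/2\}$.

Now let $\varphi(y)$ be a cutoff equal to $1$ for $|y|\le5R/4$ and supported in $|y|<7R/4$. We have
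\[
(\Delta_y+1)(\varphi u)=-\varphi\,\partial_z^2u-\varphi s+[\Delta_y,\varphi]u .
\]
By \eqref{E:apriori} and \eqref{E:horm}, $\varphi u$ is $O(R^2)$ in $L^2$ on each unit slab in $\{|z|<\Lambda/2\}$. By interpolation with \eqref{E:apriori}, so is $\varphi\,\partial_zu$.

Put $w=\varphi(y)\psi(z/\Lambda)u$, where $\psi\in C_c^\infty(-\frac12,\frac12)$ equals $1$ on $[-\frac14,\frac14]$, and let $h=(\Delta+1+q\one_{kP})w$. Then
\[
\|h\|\le C\big(R^{-5}+R^2\Lambda^{-1/2}\big)\le CR^{-5}.
\]
Since $\im q\,\|\one_{kP}w\|^2\le\|h\|\|w\|$, inequality \eqref{E:horm} gives $\|w\|\le CR^4\|h\|\le C/R$.

By Taylor's formula and \eqref{E:apriori}, the norm of $\varphi u$ on the unit slab at any height $z$ is $O(R^2\jb z^2)$. As $g(D_z)$ has a Schwartz kernel, it follows that $g(D_z)u$ is $O(1/R)$ in $L^2$ on unit balls centred at $(0,t)$, $|t|\le R$. On such balls $\|\cdot\|_{L^\infty}\le C\|\cdot\|_{L^2}^{1/4}\|\cdot\|_{H^2}^{3/4}$. Corollary~\ref{C:point}(i) gives the claimed bound for $u$, and hence for $U$.
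\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3d}]
In case (i), $S$ is block diagonal with respect to $m_2$. With $\eta_2=\pi m_2/k$, the corresponding block is the planar reflection matrix of $f_1$ for the parameters $k(1-\eta_2^2)^{1/2}$ and $q/(1-\eta_2^2)$. Theorem~\ref{T:black} applies uniformly to the blocks with $\eta_2\le1-\delta$. The proportion of modes in the other blocks is small if $\delta$ is small and $k$ is large.

For (ii), fix $R_0\ge10$. Let $p_k$ be the proportion of points of $kY$ that are not $R$-sheltered for any dyadic $R\ge R_0$. Lemmas~\ref{L:flux} and~\ref{L:shelter}, Corollary~\ref{C:point} and the Cauchy--Schwarz inequality give
\[
E_g/N\le C\big(R_0^{-1/4}+p_k^{1/2}\big),
\]
with a deterministic constant. By \eqref{E:reduce} it suffices to prove $\mathbb Ep_k\to0$.

The restrictions of $2^{-jH}B_H(2^j\,\cdot)$ to the annulus $\{1\le|y|\le2\}$ form a stationary Gaussian sequence. Its covariances at lag $j$ are $O(2^{-jH}+2^{-j(1-H)})$, so it is ergodic. Each term is strictly positive on the annulus with positive probability, because the Cameron--Martin space of $B_H$ contains $C_c^\infty(\R^2\setminus\{0\})$. Hence, almost surely, $B_H$ has a positive minimum on $\{R\le|y|\le2R\}$ for some dyadic $R\ge R_0$.

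For fixed $y\in Y$, the field $f_k(ky+\cdot)-f_k(ky)$ has the law of $ak^{1-H}B_H$ on $k(Y-y)$. Since $k^{1-H}\to\infty$, the probability that $ky$ is $R$-sheltered for some dyadic $R\ge R_0$ tends to one. Integration over $y$ gives $\mathbb Ep_k\to0$.
\end{proof}

\section{Shape optimization in the high-frequency limit}\label{S:opt}

We return to $n=2$ and minimize the functional
\[
\mathcal J_q(f)=\limsup_{k\to\infty}\rho(f,k,q)
\]
over $C([0,1])$. To a profile $f$ and a height $z_0>\max f$ we associate the chamber $\Omega_f=\{0<y<1,\ f(y)<z<z_0\}$. Let $\mu_f$ be the measure on $\partial\Omega_f$ that equals length on the three straight sides and the lift of $dy$ on the wall. A bounded planar domain with a measure whose support is its boundary is shape admissible in the sense of \cite[Definition 2]{HRT}, for suitable parameters, if the domain is uniform and the measure of every ball of radius $r\le1$ centred on the boundary lies between $cr^s$ and $Cr^d$, where $1\le s<2$ and $0\le d\le s$.

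\begin{theorem}\label{T:opt}
Let $f_0$ be Lipschitz on $[0,1]$, let $a\neq0$, and put
\[
f(y)=f_0(y)+a\sum_{j\ge0}2^{-j}\cos(2^j\pi y).
\]
Then $(\Omega_f,\mu_f)$ is shape admissible, with $d=1$ and any $s\in(1,2)$, and $\mathcal J_q(f)=0=\min\mathcal J_q$ for every $q$ with $\im q>0$. Every minimizer of $\mathcal J_q$ has a graph of infinite length.
\end{theorem}

\begin{proof}
Put $S_j(y)=-a\pi\sum_{i\le j}\sin(2^i\pi y)$. Taylor's formula for the terms with $i\le j$ and the trivial bound for the others give
\begin{equation}\label{E:zyg}
|f(y+t)-f(y)-tS_j(y)|\le C2^{-j},\qquad |t|\le2^{-j}.
\end{equation}
By the central limit theorem for lacunary series \cite[Chapter XVI]{Zygmund}, the set $\{\sup_jS_j=+\infty\}$ has positive measure. It is invariant under the doubling map of $\R/2\mathbb Z$, so it has full measure. Now \eqref{E:zyg} implies \eqref{E:Dini}, and Theorem~\ref{T:black} gives $\mathcal J_q(f)=0$. The last assertion follows from Theorem~\ref{T:rect}.

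By \eqref{E:zyg}, an arc of the wall over an interval of length $t$ stays within $Ct$ of its chord. Since $S_j(0)=S_j(1)=0$, the wall stays in cones of finite slope at both of its ends. Thus any two points of the Jordan curve $\partial\Omega_f$ bound an arc whose diameter is at most a constant times their distance. So $\Omega_f$ is a quasidisk and therefore a uniform domain \cite{Jones,MS}. Finally, \eqref{E:zyg} gives $f$ the modulus of continuity $Ct\log(2/t)$. Hence $cr/\log(2/r)\le\mu_f(B(x,r))\le Cr$ for $x\in\partial\Omega_f$ and $r\le1$.
\end{proof}

\begin{remark}
The optimal walls of Theorem~\ref{T:opt} are dense in $C([0,1])$ and have Hausdorff dimension one. Perfect absorption therefore requires infinite length, but not a dimension greater than one.
\end{remark}

\begin{remark}
Our results concern the average over the incident modes, and the proof of Theorem~\ref{T:black} gives no rate of convergence. The graph property is used in Proposition~\ref{P:apriori} and in Lemmas~\ref{L:flux} and~\ref{L:side}, so walls with overhangs, such as the von Koch curve, are not covered. We do not know whether Theorem~\ref{T:iff} has an analogue for all continuous profiles in $\R^3$.
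\end{remark}

\end{document}
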